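# Relative $(\varphi,\Gamma)$-modules and Galois cohomology without the Tate–Sen method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreatta and Iovita proved that the Galois cohomology of a small $p$-adic algebra is computed by each of its eight relative $(\varphi,\Gamma)$-modules. We give a shorter proof. The $p$-adically complete cases reduce to Artin–Schreier theory for discrete modules. The overconvergent cases, and the overconvergence theorem itself, follow from one estimate on poles modulo $p$. We deduce the spectral sequences for the étale cohomology of a smooth proper scheme.

## 1 Introduction

Fix a prime $p$ and a complete discrete valuation ring $V$, with perfect residue field $k$ of characteristic $p$ and fraction field $K$ of characteristic $0$. Fontaine [Fo] attaches to a $p$-adic representation $M$ of $\mathrm{Gal}(\overline K/K)$ a module $D(M)$ with commuting actions of a Frobenius $\varphi$ and of the cyclotomic group $\Gamma$. Herr [He] showed that

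$(*)$ the cone of $\varphi-1$ on the $\Gamma$-cochains of $D(M)$ computes the Galois cohomology of $M$.

Over a small $V$-algebra there are eight such modules: arithmetic or geometric, imperfect or perfect, complete or overconvergent. The main theorem of Andreatta and Iovita [AI, Thm. 3.3] says that $(*)$ holds for all eight, compatibly. Their proof uses the Tate–Sen axioms, normalized traces, a continuous section of $\varphi-1$, and the overconvergence theorem of Andreatta and Brinon [AB]. We use none of these. From the relative theory we take only the facts on the coefficient rings listed in 2.1.

I) *Local results.* Theorem 3.2 is [AI, Thm. 3.3]. For torsion $M$, the map $\varphi-1$ is invertible on an open subgroup of $D(M)$, so we may divide by that subgroup and work with discrete modules. This settles the four complete cases together.

For the other four we prove one estimate modulo $p$: up to a coboundary, the pole of a cochain $z$ exceeds that of $dz$ by at most a constant (Proposition 3.5). Applied to successive $p$-adic digits of a cochain, it compares the overconvergent complex with the complete one. Applied to the matrices of $\varphi$ and $\Gamma$, it proves overconvergence.

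II) *Global results.* In §4 we deduce [AI, Thm. 4.1] by the usual argument with nearby cycles, without Faltings' sites. The separate results of [AI, §§5–6] on Fontaine sheaves are not treated.

Several ingredients are borrowed. The operator $\psi$, and the twisted action on the summands given by a $p$-basis, go back to Cherbonnier and Colmez [CC1], [CC2]; see also [PZ]. Discrete modules are used to prove a version of $(*)$ in [KV]. The last estimate in §6 is as in [GL]. For complete coefficients there is also a prismatic approach [MW].

The closest work on overconvergent coefficients is by Kedlaya [Ke1], [Ke2], Kedlaya–Liu [KL] and Diao–Moon–Yao [DMY], in more general settings. The principle of lifting a strict acyclicity from characteristic $p$ with control of norms is theirs. They first treat perfect overconvergent rings and then descend to imperfect ones. In [Ke2] the cyclotomic direction also needs analytic cochains and a Hochschild–Serre theorem for non-normal subgroups. Here there is no such descent, and one cup product in an exterior algebra handles all directions of $\Gamma$ (Lemma 5.2). I have not found this step, or the deduction of both results from Proposition 3.5, in the literature.

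Two definitions in [AI] have to be read in the way its proofs use them.

* The geometric imperfect ring contains the Witt vectors of the tilt of $\overline K$. This is omitted in [AI, 2.10], but required by [AI, 2.12].
* An overconvergent cochain has a common radius of convergence. The proof of [AI, 7.8] treats this as automatic. We make it part of the definition.

**Contents.** 2. Preliminaries. 3. Herr complexes and Galois cohomology. 4. Étale cohomology through Herr complexes. 5. Appendix I: Poles modulo $p$. 6. Appendix II: Overconvergence.

# I. Local Theory

## 2 Preliminaries

**2.1 Groups and rings of norms.** Let $R$ be as in [AI, §2]. Thus $R\otimes_Vk$ is geometrically integral and Andreatta's condition (RAE) holds. The ring $R$ arises from $V\{T_1^{\pm1},\dots,T_d^{\pm1}\}$ by finitely many completed étale extensions, completed localizations and completions along ideals containing $p$.

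Let $V_n$ be the ring of integers of $K(\zeta_{p^n})$, and put $R_n=(R\otimes_VV_n)[T_1^{1/p^n},\dots,T_d^{1/p^n}]$. Let $\overline R$ be the normalization of $R$ in a universal cover of $R[1/p]$, with group $\mathcal G$. Let $\mathcal H\subset\mathcal G$ be the subgroup fixing all $R_n$. Let $\mathcal G'\subset\mathcal G$ and $\mathcal H'\subset \mathcal H$ be the subgroups fixing $\overline V$.

We write $(G_0,H_0)$ for $(\mathcal G,\mathcal H)$ in the *arithmetic* case and for $(\mathcal G',\mathcal H')$ in the *geometric* case. Throughout, $G$ is an open subgroup of $G_0$, $H=G\cap H_0$ and $\Gamma=G/H$. This includes all the groups attached in [AI] to finite extensions $S$ of $R$.

Let $U_n\subset G_0/H_0$ be the subgroup fixing $R_n$. For $n\gg0$ it is open and normal in $\Gamma$, and is $p^n\mathbf Z_p^d\rtimes(1+p^n\mathbf Z_p)$, resp. $p^n\mathbf Z_p^d$.

Put $\widetilde E^+=\varprojlim_\varphi\overline R/p^\delta$, with $\delta>0$ small. It contains $x_0=\epsilon=(\zeta_{p^n})_n$, the elements $x_i=(T_i^{1/p^n})_n$, and $\bar\pi=\epsilon-1$. Put $\widetilde E=\widetilde E^+[1/\bar\pi]$, $\widetilde A=W(\widetilde E)$ and $\pi=[\epsilon]-1$. The ring $\widetilde A$ has the weak topology, which is the product topology on Witt coordinates. A subring $\Lambda\subset \widetilde A$ is *saturated* if $\Lambda\cap p\widetilde A=p\Lambda$.

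We use the following facts, with the numbering under which [AI] quotes them.

**(E)** [An, 4.7, 5.1] The ring of norms $E_R^+\subset\widetilde E^+$ is complete. The ring $E_R=E_R^+[1/\bar\pi]$ has the $p$-basis $x_0,\dots,x_d$, and $x_0$ is a $p$-basis of $E_V$. For $n\gg0$ the $n$-th projection gives $E_R^+/\varpi_n\cong R_n/p^\delta$, where $\varpi_n\in E_V^+$ tends to $0$. The same holds for the pairs $(E_V^+,V_n)$, $(\widetilde E_{\overline V}^+,\overline V)$ and $(\widetilde E^+,\overline R)$.

**(G)** [An, 5.4, 6.3] The union $E_{\overline R}\subset\widetilde E$ of the rings of norms is a universal finite étale cover of $E_R$, with group $\mathcal H$. Its perfection is dense in $\widetilde E$.

**(A)** [An, Appendix II] There is a closed saturated subring $A_R\subset\widetilde A^{\mathcal H}$ lifting $E_R$. It contains $A_V$ and $\pi^{\pm1}$ and is stable under $\varphi$ and $\mathcal G$. We write $\mathcal A\subset\widetilde A$ for the union of the finite étale $A_R$-algebras $A_S$ lifting the finite layers $E_S$ of $E_{\overline R}$.

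**(O)** [AB, 4.34] Every element of $E_S$ has an overconvergent lift in $A_S$, in the sense recalled next.

**2.2 Poles.** For $y\in\widetilde E$ put $v(y)=\sup\{a\in\mathbf Z[1/p]: y\in\bar\pi^a\widetilde E^+\}$. For $x=\sum p^i[y_i]\in\widetilde A$ put
$$v_k(x)=\min_{i\le k}v(y_i),\qquad o_k(x)=\max(0,-v_k(x)).$$
Thus $o_k(x)$ is the order of the pole of $x$ modulo $p^{k+1}$. Modulo $p$ we write $o$ for $o_0$.

These functions are $\mathcal G$-invariant, the sets $\{v_k\ge b\}$ are closed subgroups, and
$$v_k(xx')\ge\min_{i+j\le k}\bigl(v_i(x)+v_j(x')\bigr),\qquad v_k(\varphi x)=p\,v_k(x),\qquad v_{k+1}(px)=v_k(x).$$
An element $x$ is *overconvergent* if $o_k(x)=O(k)$. Such elements form the usual ring $\widetilde A^\dagger$.

If $M$ is finite free over $\mathbf Z_p$ or $\mathbf F_p$, we extend $v_k$ to $M\otimes\widetilde A$ by taking the minimum over coordinates. For a continuous map on a profinite set we take the infimum over its values, and define $o_k$ accordingly. Below, $Z$ is any profinite set and $C(Z,-)$ denotes continuous maps.

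**2.3 Lemma.** *Let $M$ be free and let $L\subset M\otimes\widetilde A$ be a closed $\mathbf Z_p[\pi^{\pm1}]$-submodule. Assume that its reduction $\overline L\subset M\otimes\widetilde E$ is closed, and that every element of $\overline L$ has an overconvergent lift in $L$. Then there is $c$ such that every $f\in C(Z,\overline L)$ lifts to $\tilde f\in C(Z,L)$ with $v_k(\tilde f)\ge v(f)-c(k+1)$ for all $k$.*

*Proof.* Let $L_m=\{x\in L: v_k(x)\ge-m(k+1)\text{ for all }k\}$. The images of the $L_m$ cover $\overline L$. By Baire's theorem, for some integer $m\ge1$ the closure of the image of $L_m$ contains $\overline L\cap\{v\ge m\}$.

The unit $\pi/[\bar\pi]$ and its inverse lie in the closed subring $\{v_k\ge-k\text{ for all }k\}$. Hence $v_k\ge j-m(k+1)$ on $\pi^jL_m$, for all $j\in\mathbf Z$.

If $v(f)\ge m+j$, subtract from $f$ the reduction of a locally constant map $Z\to\pi^jL_m$ so as to obtain $v\ge m+j+1$. Repeat this and sum. The series converges uniformly, and $c=2m+1$ works. ∎

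**2.4 The coefficient rings.** Let $A'_R$ be the closure of $A_R\cdot W(\widetilde E_{\overline V})$ in $\widetilde A$. In the *imperfect* case let $\Lambda$ be $A_R$ (arithmetic) or $A'_R$ (geometric). In the *perfect* case let $\Lambda=\widetilde A^{H_0}$. In all four cases $\Lambda\supset\mathcal A^{H_0}$.

The letter $N$ always denotes $G_1\cap H_0$, where $G_1\subset G$ is open and normal in $G_0$. Put $\Lambda_N=\mathcal A^N\cdot\Lambda$, $E=\Lambda/p$ and $E_N=\Lambda_N/p$.

**2.5 Lemma.** *The ring $\Lambda_N$ is a finite étale Galois extension of $\Lambda$ with group $H_0/N$. It is saturated, and $L=\Lambda_N$ satisfies the hypotheses of 2.3. Moreover $A'_R/p=E_R\widehat\otimes_{E_V}\widetilde E_{\overline V}$.*

*Proof.* Consider first $\Lambda$ itself. For $A_R$ use (E), (A) and (O). For $\widetilde A^{H_0}=W(\widetilde E^{H_0})$ use Teichmüller lifts.

For $A'_R$, note that modulo $\varpi_n$ the map $E_R^+\otimes_{E_V^+}\widetilde E_{\overline V}^+\to\widetilde E^+$ becomes $(R_n\otimes_{V_n}\overline V)/p^\delta\to\overline R/p^\delta$. This is injective because $R_n\otimes_{V_n}\overline V$ is a normal domain: at each finite level its special fibre is regular and integral. So $E_R\otimes_{E_V}\widetilde E_{\overline V}$ embeds in $\widetilde E$, and its elements with $v>0$ lie in $E_R^+\otimes\widetilde E_{\overline V}^+$. In particular $A_R\cdot W(\widetilde E_{\overline V})$ is saturated.

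Lift the first tensor factor by 2.3 and the second by Teichmüller, and multiply by powers of $\pi$. This shows that every $y\in E_R\cdot\widetilde E_{\overline V}$ has a lift with $v_k\ge v(y)-c(k+1)$, for a fixed $c$. So null sequences lift to null sequences, and all the assertions pass to the closure.

Finally, $\mathcal A^N$ is Galois over $\mathcal A^{H_0}$. Hence there are $a_i,b_i\in\mathcal A^N$ with $x=\sum a_i\mathrm{Tr}(b_ix)$ for every $x\in\widetilde A^N$. Therefore
$$\Lambda_N=\mathcal A^N\otimes_{\mathcal A^{H_0}}\Lambda=\{x\in\widetilde A^N:\mathrm{Tr}(b_ix)\in\Lambda\text{ for all }i\},$$
and likewise modulo $p$. This gives closedness and saturation. The overconvergent lifts come from those for $\Lambda$ and from (O), applied to the $a_i$ modulo $p$. ∎

In particular $\Lambda_N$ contains an element of trace $1$ for $H/N$. So taking $H/N$-invariants is exact on semilinear $\Lambda_N$-modules.

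**2.6 The modules.** Let $B=\widetilde A$ in the perfect case. In the imperfect case let $B$ be the $p$-adic closure of $\bigcup_N\Lambda_N$. Then $(B/p^n)^N=\Lambda_N/p^n$ and $B^N=\Lambda_N$. The ring $B^\dagger=B\cap\widetilde A^\dagger$ satisfies $B^\dagger/p^n=B/p^n$.

Let $\mathrm{Rep}(G)$ be the category of finitely generated $\mathbf Z_p$-modules with a continuous action of $G$. For $M\in\mathrm{Rep}(G)$ put
$$D(M)=(M\otimes B)^H,\qquad D^\dagger(M)=(M\otimes B^\dagger)^H.$$
These are the eight modules of [AI]. We give $D(M)$ the topology induced from $M\otimes\widetilde A$.

**2.7 Lemma.** *The subgroup $D(M)\subset M\otimes\widetilde A$ is closed, and the functor $M\mapsto C(Z,D(M))$ is exact.*

*Proof.* Let $f:Z\to W_n(\widetilde E)$ be continuous, with values in $\Lambda_N/p^n$ on a dense subset. Then $f$ lifts to $C(Z,\Lambda_N)$: lift $f$ modulo $p$ by 2.3, subtract, divide by $p$ and use induction. Taking $Z=\mathbf N\cup\{\infty\}$ shows that $\Lambda_N/p^n$ is closed. We also get $C(Z,\Lambda_N/p^n)=C(Z,\Lambda_N)/p^n$.

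If $M$ is torsion and $N$ acts trivially on it, then
$$C(Z,D(M))=\bigl(M\otimes C(Z,\Lambda_N)\bigr)^{H/N}.$$
This is exact in $M$, since $C(Z,\Lambda_N)$ is flat over $\mathbf Z_p$. In general $D(M)=\varprojlim D(M/p^n)$, and we conclude by Artin–Rees and Mittag-Leffler. ∎

## 3 Herr complexes and Galois cohomology

**3.1 Definition.** Let $J$ be a profinite group and $Y$ a topological $J$-module with a continuous endomorphism $\varphi$. Write $C^\bullet(J,Y)$ for the continuous cochains. Define the complex $T(J,Y)$ by
$$T^n=C^{n-1}(J,Y)\oplus C^n(J,Y),\qquad d(\alpha,\beta)=\bigl((\varphi-1)\beta-d\alpha,\ d\beta\bigr).$$

If $M$ is free over $\mathbf Z_p$ or $\mathbf F_p$ and $z=(\alpha,\beta)\in T(\Gamma,D(M))$, put
$$o_k(z)=\max\bigl(o_k(\alpha)/p,\ o_k(\beta)\bigr).$$
With this weighting, $o_k(dz)\le o_k(z)$.

For $M$ free, $T(\Gamma,D^\dagger(M))$ denotes the subcomplex of those $z$ with $o_k(z)=O(k)$. Equivalently, these are the continuous cochains with values in $M\otimes\widetilde A^{(0,r]}$, with its Banach topology, for some $r>0$. For general $M$ we impose this condition on the image in $T(\Gamma,D(M/\mathrm{tors}))$.

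**3.2 Theorem.** *In each of the four cases of 2.4, the natural maps*
$$T(\Gamma,D^\dagger(M))\longrightarrow T(\Gamma,D(M))\longrightarrow T(G,M\otimes\widetilde A)\longleftarrow C^\bullet(G,M)$$
*are quasi-isomorphisms, and the four complexes are exact functors of $M\in \mathrm{Rep}(G)$. Hence there are isomorphisms of $\delta$-functors*
$$H^i\bigl(T(\Gamma,D^\dagger(-))\bigr)\cong H^i\bigl(T(\Gamma,D(-))\bigr)\cong H^i(G,-).$$
*They are compatible with the inclusions of the imperfect modules in the perfect ones. In the geometric case, if $G=\mathcal G_1\cap\mathcal G'$ and $M$ is a representation of the open subgroup $\mathcal G_1\subset\mathcal G$, they are equivariant for $\mathcal G_1/G\subset\mathrm{Gal}(\overline K/K)$.*

The compatibilities are immediate: all the maps pass through $T(G,M\otimes\widetilde A)$ and commute with conjugation by $\mathcal G_1$. If $(\alpha,\beta)$ is a cocycle and $\alpha=(\varphi-1)a$, its class goes to that of $\beta-da$. So these are the maps of [AI, 3.4], up to the sign convention for cones.

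The second complex is exact in $M$ by 2.7. The third and fourth are exact because $C(Z,\widetilde A)$ and $C(Z,\mathbf Z_p)$ are flat over $\mathbf Z_p$. The remaining assertions are proved in 3.4 and 3.8.

**3.3 Lemma.** *For $M$ torsion and $\mathcal B\in\{\mathcal A,B,\widetilde A\}$, the sequence*
$$0\to M\to M\otimes\mathcal B\xrightarrow{\ \varphi-1\ }M\otimes\mathcal B\to0$$
*is exact. Moreover $H^i(H,M)=0$ for $i\ge2$, and $(M\otimes\mathcal A)^H\to H^1(H,M)$ is surjective.*

*Proof.* For exactness we may take $M=\mathbf F_p$. For $\mathcal A/p=E_{\overline R}$ this is Artin–Schreier theory and (G).

Each ring $F=\mathcal B/p$ is a union of closed subrings, so $\sum\varphi^j$ inverts $1-\varphi$ on $F\cap\{v>0\}$. By the density in (G), $\varphi$ is locally nilpotent on $F/(E_{\overline R}+F\cap\{v>0\})$. Hence $\varphi-1$ is bijective on $F/E_{\overline R}$, which proves exactness.

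The discrete $H$-module $M\otimes\mathcal A$ has no higher cohomology, because each finite layer of $\mathcal A$ has an element of trace $1$. The long exact sequence gives the rest. ∎

**3.4 Complete coefficients.** Suppose first that $M$ is torsion. Put $X=M\otimes\widetilde A$ and $D=D(M)$. For $Y=X$ or $D$, let $Y^\circ=\{y\in Y:\varphi^jy\to0\}$, and put $\overline Y=Y/Y^\circ$.

The subgroup $Y^\circ$ is open, so $\overline Y$ is discrete. Since $Y$ is closed, $\sum\varphi^j$ is a continuous inverse of $1-\varphi$ on $Y^\circ$. Hence, for every profinite group $J$ acting here,
$$T(J,Y)\to T(J,\overline Y)\ \text{ is surjective with acyclic kernel.}\tag{3.4.1}$$

By 3.3, the sequence $0\to M\to\overline X\xrightarrow{\varphi-1}\overline X\to0$ of discrete modules is exact. Together with (3.4.1), this shows that $C^\bullet(J,M)\to T(J,X)$ is a quasi-isomorphism for $J=G$ and $J=H$.

Next, $T(1,D)\to T(H,X)$ is a quasi-isomorphism. On cohomology it gives the maps $D^{\varphi=1}\to M^H$ and $D/(\varphi-1)D\to H^1(H,M)$. By 3.3 for $B$, the first is bijective and the second is injective. The second is surjective because $D\supset(M\otimes\mathcal A)^H$. There is no higher cohomology on either side.

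By (3.4.1), $T(1,\overline D)\to T(H,\overline X)$ is then a quasi-isomorphism. The Hochschild–Serre spectral sequence for discrete modules shows that $T(\Gamma,\overline D)\to T(G,\overline X)$ is one too. Applying (3.4.1) again, so is $T(\Gamma,D)\to T(G,X)$.

For general $M$, the three complexes are the inverse limits of those of the $M/p^n$, with surjective transition maps. The quasi-isomorphisms pass to the limit. ∎

We turn to overconvergent coefficients.

**3.5 Proposition.** *Suppose $pM=0$, and let $U=U_n$ with $n\gg0$. There is $c$ such that every $z\in T(U,D(M))$ can be written $z=u+dw$ with $o(u)\le o(dz)+c$.*

*Proof.* See §5.

**3.6 Corollary.** *Let $M$ be free, and assume that $D^\dagger(M)\to D(M/p)$ is surjective. Let $U=U_n$ with $n\gg0$. There is $c$ such that every $z\in T(U,D(M))$ can be written*
$$z=u+dw+pz',\qquad o_k(u)\le o_0(dz)+c(k+1)\ \text{ for all }k.$$

*Proof.* By 2.7, $T(U,D(M))/p=T(U,D(M/p))$. Apply 3.5 to $z$ modulo $p$, and lift the resulting $u$ by 2.3 with $L=D(M)$. ∎

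By 2.5 the hypothesis of 3.6 holds for trivial representations of the groups $G_1$ of 2.4. That case implies the general one:

**3.7 Proposition.** *For every free $M$, the map $D^\dagger(M)\to D(M/p)$ is surjective.*

*Proof.* See §6.

**3.8 Overconvergent coefficients.** Put $Q(M)=T(\Gamma,D(M))/T(\Gamma,D^\dagger(M))$. We must show that $Q(M)$ is acyclic and that $Q$ is an exact functor. By definition and 2.7, $Q(M)=Q(M/\mathrm{tors})$.

*Acyclicity.* Let $M$ be free, and work first with $U$ in place of $\Gamma$. Take $z$ with $o_k(dz)\le a+Ck$ for all $k$, where we may assume $C\ge c$. Write $z=u+dw+pz'$ as in 3.6. Then
$$o_k(u)\le a+c+Ck,\qquad o_k(dz')=o_{k+1}(dz-du)\le(a+c+C)+Ck.$$
So $z'$ satisfies the same hypothesis, with $a+c+C$ in place of $a$. Iterating gives
$$z=\sum_{j\ge0}p^ju_j+d\sum_{j\ge0}p^jw_j,\qquad o_k(u_j)\le a+c+j(c+C)+Ck.$$
Thus $o_k(\sum p^ju_j)\le a+c+(c+C)k$. This proves acyclicity for $U$.

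Since $U$ is open and normal in $\Gamma$, its Hochschild–Serre spectral sequence exists for continuous cochains in any topological module. It passes to cones and filtered unions. Now $T(\Gamma,D^\dagger(M))$ is the union of the cones of $\varphi-1:C^\bullet(\Gamma,L_m)\to C^\bullet(\Gamma,L_{pm})$, with $L_m\subset D(M)$ as in 2.3. Acyclicity for $\Gamma$ follows.

*Exactness.* Multiplication by $p$ on $Q(M)$ is injective by 2.2, and surjective by 3.7 and 2.3. So $Q$ factors through $M\mapsto M[1/p]$, and it suffices to treat an exact sequence $0\to M'\to M\to M''\to0$ of free modules.

By 2.7 and 3.7 there is $\sigma\in D^\dagger(\mathrm{Hom}(M'',M))$ whose composite with the projection is $1+p\tau$. For large $C$, the matrix $p\tau$ lies in the closed subring $\{o_k\le Ck\text{ for all }k\}$, so $(1+p\tau)^{-1}$ is overconvergent. Then $\sigma(1+p\tau)^{-1}$ is a continuous additive section of $D(M)\to D(M'')$ which preserves overconvergent cochains. It splits the sequence of the $Q$'s in each degree. This completes the proof of Theorem 3.2. ∎

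# II. Global Theory

## 4 Étale cohomology through Herr complexes

Let $X$ be smooth and proper over $V$, with formal completion $\mathcal X$. Let $\mathbf L$ be a finite locally constant sheaf of $\mathbf Z/p^s$-modules on $X_K$. Take $F=K$ in the arithmetic case and $F=\overline K$ in the geometric case. Write $H^b_{\text{fét}}$ for cohomology on the finite étale site.

Let $\mathrm{Spf}\,R$ be small and étale over $\mathcal X$. We work on each connected component, over its ring of constants. By Theorem 3.2, the $b$-th cohomology group of the perfect or imperfect complex $T$ of $\mathbf L$ is $H^b_{\text{fét}}(R\otimes_VF,\mathbf L)$. These groups are therefore functorial in $R$. Let $\mathscr H^b$ be the associated sheaf on $\mathcal X_{\text{ét}}=(X_k)_{\text{ét}}$.

**4.1 Theorem.** *There is a spectral sequence*
$$H^a(\mathcal X_{\text{ét}},\mathscr H^b)\Longrightarrow H^{a+b}\bigl((X_F)_{\text{ét}},\mathbf L\bigr).$$
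*For $F=\overline K$ it is $\mathrm{Gal}(\overline K/K)$-equivariant.*

*Proof.* Let $j:X_F\to X$ and $\iota:X_k\to X$ be the natural maps. By the Leray spectral sequence for $j$ and proper base change, it suffices to identify $\mathscr H^b$ with $\iota^*R^bj_*\mathbf L$.

Let $\mathscr P$ be the sheaf on $X_{\text{ét}}$ associated to $\mathrm{Spec}\,A\mapsto H^b_{\text{fét}}(A\otimes_VF,\mathbf L)$. There are natural maps $\iota^*R^bj_*\mathbf L\leftarrow\iota^*\mathscr P\to\mathscr H^b$. At a geometric point of $X_k$, with strict henselization $O=\varinjlim A$, they become
$$H^b_{\text{ét}}(O\otimes F,\mathbf L)\longleftarrow H^b_{\text{fét}}(O\otimes F,\mathbf L)\longrightarrow\varinjlim H^b_{\text{fét}}(\widehat A\otimes F,\mathbf L).$$

For $F=\overline K$, the left map is bijective by Faltings' theorem that $\mathrm{Spec}(O\otimes\overline K)$ is a $K(\pi,1)$ [Fa, II.2.2]. The case $F=K$ follows by Hochschild–Serre.

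For the right map, write $O=\varinjlim A^h$, where $A^h$ is the henselization of $A$ along $p$. Elkik's theorem [El, Thm. 5] says that $A^h[1/p]$ and $\widehat A[1/p]$ have the same finite étale covers. Apply it over each finite extension of $K$ in $F$ and pass to the limit. All the maps are Galois-equivariant. ∎

## 5 Appendix I: Poles modulo $p$

We prove Proposition 3.5. Let $pM=0$ and $D=D(M)$. By 2.7, $D$ is a Banach space over $\mathbf F_p(\!(\bar\pi)\!)$. The symbol $O(1)$ stands for a quantity bounded independently of the elements and cochains considered.

In 5.1 and 5.2 we are in the imperfect case. Let $I=\{0,\dots,d\}$ in the arithmetic case and $I=\{1,\dots,d\}$ in the geometric case. Write $x^e=\prod_{i\in I}x_i^{e_i}$.

**5.1 Lemma.** (a) *For each $n$ we have $D=\bigoplus_{e\in[0,p^n)^I}x^e\varphi^n(D)$, and $v\bigl(\sum x^e\varphi^ny_e\bigr)=\min_ep^nv(y_e)+O(1)$.*

(b) *For $n\gg0$ we have $v(\gamma y-y)\ge v(y)+2$ for all $\gamma\in U_n$ and $y\in D$.*

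*Proof.* (a) For $E_R$ the decomposition is the $p$-basis property in (E). It passes to $E_R\widehat\otimes_{E_V}\widetilde E_{\overline V}$, with $x_0$ omitted, because $x_0$ is a $p$-basis of $E_V$ and $\widetilde E_{\overline V}$ is perfect. It then passes to the étale $E$-algebra $E_N$, to $M\otimes E_N$, and to the $H$-invariants. The estimate is the open mapping theorem.

(b) By (E) and the proof of 2.5, $U_n$ acts trivially modulo $\varpi_n$ on the elements of $E$ with $v>0$. Also $\gamma(\bar\pi)/\bar\pi\equiv1\pmod{\bar\pi^{p^n-1}}$ for $\gamma\in U_n$. So for any $m$, and $n$ large, $v(\gamma a-a)\ge v(a)+m$ for all $a\in E$.

The $E$-module $D$ is a direct summand of $M\otimes E_N$, so it has finitely many generators $y_j$. By the open mapping theorem, each $y\in D$ is $\sum a_jy_j$ with $v(a_j)\ge v(y)-O(1)$. Now use
$$\gamma y-y=\sum(\gamma a_j-a_j)\gamma y_j+\sum a_j(\gamma y_j-y_j)$$
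and the continuity of the action on the $y_j$. ∎

Fix $n\ge2$ as in (b), and put $U=U_n$. Let $D_1$ be the sum of the $x^e\varphi^n(D)$ with $e\not\equiv0\pmod p$. Then $D=\varphi(D)\oplus D_1$.

**5.2 Lemma.** *The summand $D_1$ is $U$-stable. For every $f\in C^\bullet(U,D_1)$ there is a cochain $w$ in $D_1$ with $o(f-dw)\le o(df)+O(1)$.*

*Proof.* For $\gamma\in U$ write $\gamma(x_i)=\epsilon^{p^nc_i(\gamma)}x_i$. Modulo $p$, the $c_i$ with $i\in I$ are linearly independent homomorphisms $U\to\mathbf F_p$. Put $c_e=\sum e_ic_i$. Then
$$\gamma\bigl(x^e\varphi^ny\bigr)=x^e\varphi^n\bigl(\epsilon^{c_e(\gamma)}\gamma y\bigr).$$
By 5.1(a) it suffices to treat $D$ with the twisted action $y\mapsto\epsilon^{c_e(\gamma)}\gamma y$, for one $e\not\equiv0\pmod p$. Let $\lambda\in H^1(U,\mathbf F_p)$ be the reduction of $c_e$. It is nonzero.

Fix $t\in\mathbf R$ and put $F_j=\{y\in D:v(y)\ge t+j\}$. Multiplication by powers of $\bar\pi$ identifies all the $F_j/F_{j+1}$ with one discrete trivial module $Y$. By 5.1(b), $\gamma$ acts on $F_j/F_{j+2}$ as $1+\lambda(\gamma)\bar\pi$. So the connecting maps
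$$H^{i-1}(U,F_{-1}/F_0)\to H^i(U,F_0/F_1)\to H^{i+1}(U,F_1/F_2)\tag{5.2.1}$$
are both the cup product with $\lambda$ on $H^\bullet(U,\mathbf F_p)\otimes Y$.

The group $U$ is uniform. By Lazard's theorem [La, V.2.2.6–7], $H^\bullet(U,\mathbf F_p)$ is therefore the exterior algebra on $H^1(U,\mathbf F_p)$. Multiplication by a nonzero vector in an exterior algebra is exact, so (5.2.1) is exact.

In terms of cochains, this says: if $v(f)\ge t$ and $v(df)\ge t+2$, then $v(f-dw)\ge t+1$ for some $w$. Start with $t=-o(df)-m$ for a large integer $m$, and apply this $m-1$ times. We reach $v(f-dw)\ge-o(df)-1$. ∎

**5.3 Proof of Proposition 3.5.** In the perfect case $\varphi$ is bijective on $D$, and we set $D_1=0$. In all cases write $y=\varphi(\psi y)+y_1$ with $y_1\in D_1$. Both $\psi$ and $y\mapsto y_1$ commute with $U$, and $\psi\varphi=1$.

By 5.1(a) we have $o(y_1)\le o(y)+O(1)$, and $o(\psi y)\le o(y)/p+c_0$ for some $c_0$. For any cochain $f$ it follows that
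$$o(\psi^mf)\le o(f)/p^m+2c_0,\qquad o(f)\le\max\bigl(o(f-\psi f),\,2c_0\bigr).\tag{5.3.1}$$
The second inequality holds because $o(\psi f)<o(f)$ whenever $o(f)>2c_0$.

Let $z=(\alpha,\beta)$ and $a=o(dz)$. The first component $\eta=(\varphi-1)\beta-d\alpha$ of $dz$ has $o(\eta)\le pa$. We now modify $z$ by coboundaries, which does not change $\eta$.

Subtracting $d\bigl(0,(\psi+\dots+\psi^m)\alpha\bigr)$ replaces $\psi\alpha$ by $\psi^{m+1}\alpha$. Taking $m$ large, we may assume that $o(\psi\alpha)\le2c_0+1$.

Applying $\psi$ to $\eta$ gives $\beta-\psi\beta=\psi\eta+d\psi\alpha$. By (5.3.1), $o(\beta)\le a+O(1)$.

Projecting $\eta$ to $D_1$ gives $d\alpha_1=-\eta_1-\beta_1$, so $o(d\alpha_1)\le pa+O(1)$. By 5.2, after subtracting some $d(-w,0)=(dw,0)$ with $w$ in $D_1$, we have $o(\alpha_1)\le pa+O(1)$. This last change affects neither $\psi\alpha$ nor $\beta$.

Since $\alpha=\varphi(\psi\alpha)+\alpha_1$, we conclude that $o(z)\le a+O(1)$. ∎

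## 6 Appendix II: Overconvergence

We prove Proposition 3.7. Let $M$ be free of rank $r$. Choose $G_1$ as in 2.4, acting trivially on $M/p$, and let $N=G_1\cap H_0$. Corollary 3.6 applies to the trivial representation $\mathrm{Mat}_r(\mathbf Z_p)$ of $G_1$. It provides a group $U$ and a constant $c$ for the complex $T=T(U,\mathrm{Mat}_r(\Lambda_N))$.

**6.1 The matrices of $\varphi$ and $U$.** Fix a basis of $M$. By 2.7, its reduction modulo $p$ lifts to a family $\mathbf e$ in $(M\otimes B)^N$. This is a basis of $M\otimes B$ over $B$, and hence of $(M\otimes B)^N$ over $\Lambda_N$. Write
$$\varphi(\mathbf e)=\mathbf e\,(1+\alpha),\qquad\gamma(\mathbf e)=\mathbf e\,(1+\beta(\gamma))\quad(\gamma\in U).$$
Then $z=(\alpha,\beta)$ lies in $pT^1$.

The relations $\varphi\gamma=\gamma\varphi$ and $(\gamma\gamma')\mathbf e=\gamma(\gamma'\mathbf e)$ say that $dz=q(z,z)$. Here, for $z'=(\alpha',\beta')$,
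$$q(z,z')=\Bigl(\beta(\gamma)\,\gamma(\alpha')-\alpha\,\varphi(\beta'(\gamma)),\ \ -\beta(\gamma)\,\gamma(\beta'(\gamma'))\Bigr).$$
The map $q$ is bilinear, and by 2.2
$$o_k(q(z,z'))\le\max_{i+j\le k}\bigl(o_i(z)+o_j(z')\bigr).$$
For $m\ge1$, replacing $\mathbf e$ by $\mathbf e\,(1-p^mw)$ replaces $z$ by $z-p^mdw$ modulo $p^{m+1}$.

**6.2 Choice of the basis.** We arrange, by induction on $m\ge1$, that
$$z\equiv u:=\sum_{j=1}^{m-1}p^ju_j\pmod{p^m},\qquad o_k(u_j)\le(2j-1)c+ck.$$
For $m=1$ there is nothing to prove. Given this for $m$, write $z=u+p^my$. Since $u\in pT^1$, the equation $dz=q(z,z)$ gives
$$p^m\,dy\equiv q(u,u)-du\pmod{p^{m+1}}.$$

For $j\le m-1$ and $i+j\le m$ respectively, we have
$$o_m(p^jdu_j)\le(2j-1)c+c(m-j)\le(2m-2)c,$$
$$o_m\bigl(p^{i+j}q(u_i,u_j)\bigr)\le(2i+2j-2)c+c(m-i-j)\le(2m-2)c.$$
Hence $o_0(dy)\le(2m-2)c$. By 3.6, $y\equiv u_m+dw\pmod p$ with $o_k(u_m)\le(2m-1)c+ck$. Replacing $\mathbf e$ by $\mathbf e\,(1-p^mw)$ completes the induction.

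These bases converge $p$-adically. For the limit basis, $z=\sum p^ju_j$ satisfies $o_k(z)\le2ck$, so $o_k(\alpha)\le2pck$.

**6.3 End of the proof.** Let $P$ be the matrix expressing this basis $\mathbf e$ in the fixed basis of $M$. Then $\varphi(P)=P(1+\alpha)$, so
$$p\,o_k(P)\le o_k(P)+2pck.$$
Thus $P$ is overconvergent. By 2.5, every element of $(M/p)\otimes E_N$ therefore lifts to $(M\otimes B^\dagger)^N$.

Let $y\in D(M/p)$, and let $\tilde y$ be such a lift. Choose an overconvergent $\theta\in\Lambda_N$ with $\sum_{h\in H/N}h\theta\equiv1\pmod p$. Then $\sum_{h\in H/N}h(\theta\tilde y)$ lies in $D^\dagger(M)$ and lifts $y$. ∎

## References

[An] F. Andreatta, *Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules*, Ann. Sci. ENS 39 (2006).

[AB] F. Andreatta, O. Brinon, *Surconvergence des représentations $p$-adiques : le cas relatif*, Astérisque 319 (2008), 39–116.

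[AI] F. Andreatta, A. Iovita, *Global applications of relative $(\varphi,\Gamma)$-modules I*, arXiv:math/0610692, whose numbering we follow; Astérisque 319 (2008), 339–420; erratum, Astérisque 330 (2010), 543–554.

[CC1] F. Cherbonnier, P. Colmez, *Représentations $p$-adiques surconvergentes*, Invent. Math. 133 (1998).

[CC2] F. Cherbonnier, P. Colmez, *Théorie d'Iwasawa des représentations $p$-adiques d'un corps local*, J. Amer. Math. Soc. 12 (1999).

[DMY] H. Diao, Y. S. Moon, Z. Yao, *Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations*, arXiv:2609.08179.

[El] R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. ENS 6 (1973).

[Fa] G. Faltings, *$p$-adic Hodge theory*, J. Amer. Math. Soc. 1 (1988).

[Fo] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux I*, The Grothendieck Festschrift II, Birkhäuser (1990).

[GL] H. Gao, T. Liu, *Loose crystalline lifts and overconvergence of étale $(\varphi,\tau)$-modules*, arXiv:1606.07216.

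[He] L. Herr, *Sur la cohomologie galoisienne des corps $p$-adiques*, Bull. Soc. Math. France 126 (1998).

[Ke1] K. Kedlaya, *New methods for $(\varphi,\Gamma)$-modules*, arXiv:1307.2937.

[Ke2] K. Kedlaya, *The Hochschild–Serre property for some $p$-adic analytic group actions*, arXiv:1506.02149.

[KL] K. Kedlaya, R. Liu, *Relative $p$-adic Hodge theory, II: Imperfect period rings*, arXiv:1602.06899.

[KV] B. Kupferer, O. Venjakob, *Herr-complexes in the Lubin–Tate setting*, arXiv:2006.07895.

[La] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965).

[MW] Y. Min, Y. Wang, *Relative $(\varphi,\Gamma)$-modules and prismatic $F$-crystals*, arXiv:2110.06076.

[PZ] A. Pal, G. Zábrádi, *Cohomology and overconvergence for representations of powers of Galois groups*, arXiv:1705.03786.
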